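\documentclass[twocolumn,amsmath,amssymb,floatfix,prl,nofootinbib]{revtex4-2}
\newcommand{\T}{\mathbf{T}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\ab}[1]{\langle #1\rangle}
\begin{document}

\title{Exact NNLO Formula for Jet and Hadron Production\\
in Polarized Proton-Proton Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global analyses of helicity parton distribution functions (PDFs) at
next-to-next-to-leading order (NNLO) still approximate or omit the NNLO
corrections to jet and hadron production in polarized proton-proton collisions.
We derive a formula for these corrections that involves no threshold expansion.
It covers inclusive jets, dijets and single hadrons, in all partonic channels,
at full color and for any infrared-safe jet definition. A transverse-momentum
sum rule splits the cross section into a two-body term, whose integrand we
obtain analytically, and a convergent integral that requires only a
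next-to-leading order three-parton calculation. The formula contains no unknown
function and no slicing cut, and it is compatible with Mellin-space fits.
We do not evaluate it numerically.
\end{abstract}

\maketitle

{\it Introduction.---}
The evidence for a positive gluon polarization in the proton comes from
double-spin asymmetries for jets and hadrons at the Relativistic Heavy Ion
Collider (RHIC) \cite{DSSV14}. These observables are also the ones for which
the NNLO analysis of helicity PDFs is least complete. In the first global fit
at this order, Borsa, de Florian, Sassot, Stratmann and Vogelsang \cite{BDSSV}
estimated their NNLO corrections from threshold resummation and applied them as
$K$-factors. They had to leave out the dijet data, for which no such estimate
existed. The later NNPDFpol2.0 fit \cite{NNPDF} includes jets and dijets with
next-to-leading order (NLO) matrix elements and an added theory uncertainty.
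The fit of Ref.~\cite{MAP} uses no $pp$ data. Polarized semi-inclusive
deep-inelastic scattering is now known at NNLO \cite{SIDIS} and beyond
\cite{DongN3LO}, but the most recent polarized $pp$ calculations that we know
of for jets and hadrons are still at NLO \cite{NLOrecent}.

The required helicity amplitudes have been available for two decades, and the
spin-averaged NNLO cross sections are known \cite{unpol}. The difficulty is to
cancel the infrared singularities when the incoming partons are polarized.
$N$-jettiness methods need polarized two-loop beam functions, which to our
knowledge exist only for quarks \cite{beam}. Slicing in the momentum normal to
the scattering plane, measured with winner-take-all jet axes
\cite{Fu,FuSoft}, needs a two-loop gluon jet function. Its constant terms were
missing in Ref.~\cite{Fu} and were approximated in Ref.~\cite{DongDIS}.

Here we obtain an NNLO formula for which every ingredient is known. The
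starting point is a sum rule that expresses any jet or hadron cross section as
an integral over a transverse energy-energy correlator (TEEC) \cite{Ali}. The
closest earlier work is that of Gao, Li, Moult and Zhu \cite{Gao}, who
factorized the unpolarized TEEC in the back-to-back limit. Sum rules for energy
correlators have been used to determine contact terms from known cross sections
\cite{sumrule}. We use one in the opposite direction, following the logic of
$q_T$ subtraction \cite{CG} and of its differential variant \cite{Gaunt}. We
extend the factorization to polarized beams, reduce the two-loop soft matrix to
one number per channel, and compute in closed form the color and spin
correlations that remain. The result is Eq.~(\ref{eq:master}), together with
Eq.~(\ref{eq:two}) and Table~\ref{tab}. It removes the threshold approximation
from the $pp$ framework of Ref.~\cite{BDSSV}. A new fit is not attempted.

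{\it Ingredients to the calculation.---}
We work in collinear factorization with $n_f$ massless quarks, $C_A=3$,
$C_F=4/3$, $T_R=1/2$ and $a_s=\alpha_s/4\pi$. We write
$\Delta\sigma[O]=(\sigma_{++}[O]-\sigma_{+-}[O])/2$ for the spin-dependent
cross section with event weight $O$. For example, $O$ may count the jets in a
bin or impose the cuts of a dijet measurement. We require $O$ to be bounded and
infrared safe, and to vanish unless $H_T=\sum_j p_{Tj}$ exceeds some positive
value. Such sums run over the final-state partons.

Let $\phi_{ij}\in[0,\pi]$ be the azimuthal angle between partons $i$ and $j$,
and let $\chi_{ij}=\pi-\phi_{ij}$. Momentum conservation gives
$\sum_j p_{Tj}\cos\phi_{ij}=0$ for every $i$. Hence, event by event,
\begin{equation}\label{eq:w}
\sum_{i,j}w_{ij}=1,\qquad
w_{ij}=\frac{p_{Ti}\,p_{Tj}}{H_T^2}\,(1-\cos\phi_{ij}).
\end{equation}
It follows that
\begin{align}\label{eq:G}
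\Delta\sigma[O]&=\int_0^\pi d\chi\,G(\chi),\nonumber\\
G(\chi)&\equiv\Delta\sigma\Big[O\sum_{i,j}w_{ij}\,\delta(\chi-\chi_{ij})\Big],
\end{align}
where the integral includes the contact terms at $\chi=0$. For an observed
hadron $h$, the weight $O$ selects a bin of $p_T^h>0$ and rapidity. We then fix
$i=h$ and use $w_{hj}=p_{Tj}(1-\cos\phi_{hj})/H_T$, which again sums to one.
These weights are unchanged by collinear splittings and by zero-energy
emissions, so mass factorization is not affected.

We label the Born process $12\to34$, with $s=(p_1+p_2)^2$, $t=(p_1-p_3)^2$ and
$u=-s-t$, so that $p_T^2=tu/s$. At hadronic energy $\sqrt S$,
\begin{equation}
x_{1,2}=\frac{p_T(e^{\pm y_3}+e^{\pm y_4})}{\sqrt S},\quad
d\Phi=\frac{dp_T^2\,dy_3\,dy_4}{32\pi S^2x_1x_2}.
\end{equation}
The symbol $\int d\Phi$ includes a sum over all ordered flavor assignments.
The color charges are $\T_i$, with $\T_i^2=C_i$ and $C=\sum_iC_i$.
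We take four results from the literature.

(i) The $2\to2$ helicity amplitudes are known through two loops \cite{amps}.
After minimal subtraction of their infrared poles \cite{Broggio} they obey
$d|M\rangle/d\ln\mu=\mathbf\Gamma|M\rangle$, where \cite{BN}
\begin{align}\label{eq:Gamma}
\mathbf\Gamma+\mathbf\Gamma^\dagger&=-2\gamma_K\K+2\sum_i\gamma_i,\nonumber\\
\K&\equiv\sum_{i<j}\T_i\!\cdot\!\T_j\ln\frac{|s_{ij}|}{\mu^2},
\end{align}
$\gamma_K=4a_s+\dots$ is the cusp anomalous dimension, and the $\gamma_i$ are
the collinear ones. We define
\begin{equation}\label{eq:H}
\Delta H(\mu)=\frac{1}{4N_1N_2}\sum_{\{\lambda\}}\lambda_1\lambda_2\,
\ab{M_\lambda(\mu)|M_\lambda(\mu)},
\end{equation}
where $\lambda_i=\pm1$ are physical helicities and $N_{1,2}$ count the incoming
colors. The Born term, including its factor $g^4$, is $\Delta H^{(0)}$.

(ii) Transverse-momentum dependent (TMD) distributions and fragmentation
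functions, generically $F_i$, depend on an impact parameter $b$ and a
Collins-Soper scale $\zeta$. They evolve as
\begin{align}\label{eq:CS}
\frac{\partial\ln F_i}{\partial\ln\zeta}&=-C_i{\cal D},\qquad
\frac{d{\cal D}}{d\ln\mu}=\gamma_K,\nonumber\\
\frac{\partial\ln F_i}{\partial\ln\mu}&=C_i\gamma_K\ln\frac{\mu^2}{\zeta}-2\gamma_i .
\end{align}
At $\mu_b=b_0/b$, with $b_0=2e^{-\gamma_E}$ and $a_b=a_s(\mu_b)$, the kernel
starts at two loops \cite{ESV}:
\begin{equation}\label{eq:d2}
{\cal D}(\mu_b)=a_b^2d_2,\quad
d_2=C_A\Big(\frac{404}{27}-14\zeta_3\Big)-\frac{56}{27}n_f .
\end{equation}
At $\mu^2=\zeta=\mu_b^2$, the helicity TMDs, the TMD fragmentation functions
and the energy-weighted jet functions are
\begin{gather}\label{eq:match}
\Delta F_i=\sum_j\Delta C_{ij}\otimes\Delta f_j,\qquad
\widetilde D_i=\sum_j{\cal C}_{ji}\otimes D_j^h,\nonumber\\
J_i=\sum_j\int_0^1dz\,z\,{\cal C}_{ji}(z).
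\end{gather}
Here $\Delta f_j$ and $D^h_j$ are the collinear helicity PDFs and fragmentation
functions at the scale $\mu_b$. In $\widetilde D_i(z)$, $b$ is conjugate to
$k_\perp/z$, with $k_\perp$ measured from the parent parton. Both kernels start
with $\delta_{ij}\delta(1-z)$. The coefficients of $a_b$ in $\Delta C$ are
\cite{GSV}
\begin{align}
\Delta C^{(1)}_{qq}&=C_F[2(1-z)-\zeta_2\delta(1-z)],\nonumber\\
\Delta C^{(1)}_{gg}&=-C_A[8(1-z)+\zeta_2\delta(1-z)],\nonumber\\
\Delta C^{(1)}_{qg}&=4T_R(1-z),\quad \Delta C^{(1)}_{gq}=-4C_F(1-z).
\end{align}
Those of $J_i$ are $J_q^{(1)}=C_F(4-9\zeta_2)$ and
$J_g^{(1)}=C_A(65/18-9\zeta_2)-5n_f/18$. The two-loop $\Delta C_{ij}$ were
computed by Zhu \cite{Zhu} in the conventional polarized $\overline{\rm MS}$
scheme, which is also that of the NNLO evolution kernels \cite{MVV}. The
two-loop ${\cal C}_{ji}$ and their moments are given in Refs.~\cite{ESV,Luo}.

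(iii) The terms of the TEEC that are singular at $\chi=0$, contact terms
included, factorize when Glauber exchange is omitted \cite{Gao}. They are the
cosine transform, in the variable $n=b\,p_T$ conjugate to $\chi$, of
\begin{equation}\label{eq:fact}
\int d\Phi\;\frac{\ab{M|\,\mathbf S\,B_1B_2\,\hat J_3\hat J_4\,|M}}{4N_1N_2}.
\end{equation}
The vector $\vec b$ is normal to the scattering plane. The beam functions $B_i$
and the jet functions $\hat J_i$ are matrices in the parton helicity. The
derivation in Ref.~\cite{Gao} passes through identified hadrons, so it also
holds with a TMD fragmentation function in place of $\hat J_3$. All other terms
are suppressed by a power of $\chi$. Through two loops the soft matrix has the
form \cite{Gao,FuSoft}
\begin{equation}\label{eq:soft}
\ln\mathbf S=-\sum_{i<j}\T_i\!\cdot\!\T_j
\Big[s_\perp-2{\cal D}\ln\frac{|s_{ij}|}{4E_iE_j}\Big]+a_s^2\,\mathbf S_3 .
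\end{equation}
Here $e^{C_is_\perp}$ is the back-to-back TMD soft function and $E_i$ are the
parton energies. The tripole $\mathbf S_3$ is a linear combination of the
operators $f^{abc}T_i^aT_j^bT_l^c$.

(iv) Infrared-safe three-parton cross sections with polarized beams can be
computed at NLO. The one-loop five-parton and tree-level six-parton helicity
amplitudes are known \cite{five}. So are NLO subtractions for any multiplicity,
for fragmentation and for polarized initial states \cite{NLOsub}.

{\it Subtraction methodology.---}
We first show that $G(\chi)$ is an NLO quantity for $\chi>0$. For a transverse
unit vector $\vec e$, define
$T(\vec e\,)=\sum_j|\vec p_{Tj}\times\vec e\,|/H_T$. We have
$1-\cos\phi_{ij}=\sin\phi_{ij}\cot(\chi_{ij}/2)$ and
$|\vec p_{Ti}\times\vec p_{Tj}|\le
p_{Ti}|\vec p_{Tj}\times\vec e\,|+p_{Tj}|\vec p_{Ti}\times\vec e\,|$.
Therefore
\begin{equation}\label{eq:bound}
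\sum_{i,j}w_{ij}\,\theta(\chi_{ij}-\chi_0)\le2\cot(\chi_0/2)\,T(\vec e\,)
\end{equation}
for every $\vec e$ and every $\chi_0>0$. For a hadron the same bound holds with
$\vec e$ along $\vec p_T^{\,h}$.

With $\vec e$ along the dijet axis, $T$ is zero on two-parton states. It
vanishes linearly in each soft or collinear limit that leads to such a state.
In those limits an observed hadron lies along the same axis, since its parent
has $p_T\ge p_T^h$. The matrix elements and their NLO counterterms diverge
there only logarithmically, so these regions are integrable. This includes the
collinear endpoint $\chi=\pi$. The singularities that remain have three
resolved partons and are treated by (iv). Thus no two-loop amplitude and no
double-unresolved counterterm enters $G(\chi)$ at $\chi>0$.

We next turn to $\chi\to0$. The singular terms come from pairs $i,j$ in
opposite jets, with momentum fractions $z_i$ and $z_j$. For these,
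$w_{ij}+w_{ji}\to z_iz_j$, which is the TEEC weight. Likewise
$w_{hj}\to z_j$. By infrared safety, $O$ can be replaced by its Born value at
leading power. The decoupling of soft and collinear fields that leads to
Eq.~(\ref{eq:fact}) is performed on operators. The proton spins therefore enter
only through the states in which $B_1$ and $B_2$ are evaluated.

It remains to check that Glauber exchange, which is known to affect some spin
asymmetries early, does not contribute to $\Delta\sigma$ at ${\cal O}(\alpha_s^4)$.
Purely virtual corrections are contained in $|M\rangle$, soft loops are
contained in $\mathbf S$, and tree-level splitting amplitudes factorize
strictly. The only other source is the one-loop initial-state splitting
amplitude. Its non-universal part is $i\mathbf X$ times the tree splitting
amplitude, where $\mathbf X$ is a Hermitian color operator that does not act on
spin \cite{CdFR}. Its interference with the tree amplitude contains
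$i\mathbf X-i\mathbf X^\dagger=0$ after the color sum. This holds for each
helicity configuration separately, and hence for $\Delta\sigma$.

We can now eliminate the soft matrix. Color conservation turns the $s_\perp$
term of Eq.~(\ref{eq:soft}) into $\sum_iC_is_\perp/2$. It supplies the
square-root soft factor that converts each collinear function into a TMD with
$\zeta_i=4E_i^2$. Color conservation also gives
\begin{equation}
\sum_{i<j}\T_i\!\cdot\!\T_j\ln\frac{|s_{ij}|}{4E_iE_j}
=\K+\frac12\sum_iC_i\ln\frac{\zeta_i}{\mu^2}.
\end{equation}
By Eq.~(\ref{eq:CS}), the last sum evolves each TMD from $\zeta_i$ to
$\zeta=\mu^2$. What is left of $\mathbf S$ is
$\exp(2{\cal D}\K+a_s^2\mathbf S_3)$. As in color-singlet resummation
\cite{CSS}, we now choose $\mu=\mu_b$. The soft matrix becomes
\begin{equation}\label{eq:S}
1+a_b^2\,(2d_2\K+\mathbf S_3)+{\cal O}(a_b^3).
\end{equation}
It has no one-loop term, so only its Born expectation value is needed.

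The tripole does not contribute to this expectation value. It is proportional
to commutators $[\T_i\!\cdot\!\T_j,\T_j\!\cdot\!\T_l]$ of real symmetric
matrices, and each tree helicity amplitude is a real color vector up to an
overall phase. For the dipole term, let $\T_s=\T_1+\T_2$, $\T_t=\T_1+\T_3$ and
$\T_u=\T_1+\T_4$. Their squares add up to $C$, and
$\T_1\!\cdot\!\T_2+\T_3\!\cdot\!\T_4=\T_s^2-C/2$, with analogous relations in
the other channels. Inserting $\K$ into $\Delta H^{(0)}$ thus multiplies it by
\begin{gather}\label{eq:kappa}
\kappa=-\frac C2L+\tau_t\ln\frac{-t}{s}+\tau_u\ln\frac{-u}{s},\nonumber\\
L\equiv\ln\frac{p_T^2}{\mu_b^2}=\ln\frac{n^2}{b_0^2},
\end{gather}
where $\tau_{t,u}$ are the Born values of $\T_{t,u}^2$, weighted with
$\lambda_1\lambda_2$. Note that $L$ is constant over the Born phase space.

Finally we reduce the helicity matrices. A tree-level $2\to2$ amplitude
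vanishes unless it has two positive and two negative helicities, with all legs
taken as outgoing. Reversing the helicity of a single gluon therefore gives no
interference at Born level.

The part of $B_i$ that is odd in the proton helicity is $\lambda_i\Delta F_i$,
plus a possible off-diagonal element for gluons. Reflection in the splitting
plane shows that reversing the parent helicity complex-conjugates this element.
Tree splitting amplitudes are relatively real, so its odd part vanishes at
${\cal O}(a_s)$. At ${\cal O}(a_s^2)$ it multiplies the vanishing Born
interference. Only $\Delta F_i$ is needed.

For an outgoing quark, $\hat J$ is proportional to the unit matrix. For a
gluon, parity allows $J_g+J_g^L\,\hat\sigma$, where $\hat\sigma=+1$ for linear
polarization along $\vec b$ and $-1$ for polarization in the scattering plane.
The unpolarized TEEC also contains such terms \cite{Gao}. Since $\hat\sigma$
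reverses the helicity, $J_g^L$ is needed only at one loop. The traceless parts
of the $g\to gg$ and $g\to q\bar q$ splitting tensors are $2C_Az(1-z)$ and
$-2T_Rz(1-z)$, times $2\hat q^i\hat q^j-\delta^{ij}$, with $\vec q$ the relative
transverse momentum. They are integrated with the measure
$2a_s\,dz\,d^2q/(\pi q^2)$, and
\begin{equation}
\int\frac{d^2q}{\pi q^2}\,e^{i\vec q\cdot\vec b/z}\,
(2\hat q^i\hat q^j-\delta^{ij})=-(2\hat b^i\hat b^j-\delta^{ij}).
\end{equation}
This gives
\begin{gather}\label{eq:JL}
\widetilde D_g^L=-4a_b\,[z(1-z)]\otimes
\Big(C_AD_g^h-T_R\sum_{q,\bar q}D_q^h\Big),\nonumber\\
J_g^L=-a_b\,k,\qquad k\equiv(3-n_f)/3 .
\end{gather}
Two spin correlations survive at NNLO. One $\hat\sigma$ can be inserted in the
interference of tree and one-loop amplitudes, or $\hat\sigma_3\hat\sigma_4$ can
be inserted in the Born term. We write the resulting versions of
Eq.~(\ref{eq:H}) as $a_b\,r\,\Delta H^{(0)}$ and $r'\Delta H^{(0)}$.

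\begin{table*}[t]
\caption{\label{tab}Born terms and the color and spin coefficients of
Eq.~(\ref{eq:two}). Here $\Omega=s^2+t^2+u^2$, $U_s=9(t^2+u^2)-s^2$ and
$V_s=\frac{40}{3}s^2-9k\,tu$, while $U_t$ and $V_t$ follow from
$s\leftrightarrow t$. The process $qq\to qq$ is the sum of row 5, its image
under $t\leftrightarrow u$, and row 8. The process $q\bar q\to q\bar q$ is the
sum of rows 6, 7 and 9. The product $\kappa\,\Delta H^{(0)}$ is summed row by
row. Other channels follow from charge conjugation or from
$t\leftrightarrow u$, which also exchanges $\tau_t$ and $\tau_u$.}
\renewcommand{\arraystretch}{2.2}
\begin{ruledtabular}
\begin{tabular}{clccccc}
 & Process & $\Delta H^{(0)}/g^4$ & $\tau_t$ & $\tau_u$ & $r$ & $r'$\\ \hline
1 & $gg\to gg$ & $\dfrac{9\,\Omega\,(2s^2-tu)}{4s^2tu}$ &
$3+\dfrac{3t^2}{\Omega}$ & $3+\dfrac{3u^2}{\Omega}$ &
$\dfrac{k\,\Omega}{2s^2-tu}$ & $-\dfrac{tu}{2s^2-tu}$\\
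2 & $qg\to qg$ & $-\dfrac{(s^2-u^2)\,U_t}{18\,t^2su}$ &
$3-\dfrac{3t^2}{U_t}$ & $\dfrac43+\dfrac{27u^2}{U_t}$ &
$\dfrac{2V_t}{U_t}$ & --\\
3 & $q\bar q\to gg$ & $-\dfrac{4(t^2+u^2)\,U_s}{27\,s^2tu}$ &
$\dfrac43+\dfrac{27t^2}{U_s}$ & $\dfrac43+\dfrac{27u^2}{U_s}$ &
$\dfrac{2(t-u)^2V_s}{(t^2+u^2)\,U_s}$ & $-\dfrac{2tu}{t^2+u^2}$\\
4 & $gg\to q\bar q$ & $-\dfrac{(t^2+u^2)\,U_s}{48\,s^2tu}$ &
$\dfrac43+\dfrac{27t^2}{U_s}$ & $\dfrac43+\dfrac{27u^2}{U_s}$ & -- & --\\
5 & $qq'\to qq'$ & $\dfrac{4(s^2-u^2)}{9t^2}$ & $3$ & $1/3$ & -- & --\\
6 & $q\bar q'\to q\bar q'$ & $\dfrac{4(s^2-u^2)}{9t^2}$ & $3$ & $2$ & -- & --\\
7 & $q\bar q\to q'\bar q'$ & $-\dfrac{4(t^2+u^2)}{9s^2}$ & $1/3$ & $2$ & -- & --\\
8 & $qq$ interference & $-\dfrac{8s^2}{27\,tu}$ & $3$ & $3$ & -- & --\\
9 & $q\bar q$ interference & $\dfrac{8u^2}{27\,st}$ & $3$ & $-2/3$ & -- & --
\end{tabular}
\end{ruledtabular}
\end{table*}

{\it Results for the color and spin coefficients.---}
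Table~\ref{tab} lists $\tau_t$, $\tau_u$, $r$ and $r'$ for all channels. To
derive them we take all legs as outgoing, with $s=s_{12}$, $t=s_{13}$ and
$u=s_{23}$. The color-ordered tree amplitudes are $i\ab{ij}^4/P$ for four
gluons and $i\ab{1j}^3\ab{2j}/P$ for $\bar q_1^-q_2^+gg$. Here the gluons $i$
and $j$ have negative helicity and $P=\ab{12}\ab{23}\ab{34}\ab{41}$. The only
one-loop amplitudes that enter $r$ are finite. As coefficients of $a_s$, they
are \cite{finite}
\begin{align}\label{eq:finite}
A(1^-2^+3^+4^+)&=ik\,\frac{\ab{24}[24]^3}{[12]\ab{23}\ab{34}[41]},\nonumber\\
A(1_{\bar q}^-2_q^+3^+4^+)&=-i\Big(\frac53+\frac{k\,u}{s}\Big)
\frac{\ab{12}[24]}{\ab{23}\ab{34}},
\end{align}
together with their images under parity and charge conjugation.

We choose the phases so that both polarization vectors of a gluon have the same
component normal to the scattering plane. Then $\hat\sigma$ exchanges the two
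helicities with coefficient one. To reach this convention from the standard
spinor one, the ratio $A(i^+)/A(i^-)$ is multiplied by
\begin{equation}
\frac{\hat b\cdot\varepsilon_i^-}{\hat b\cdot\varepsilon_i^+}
=\frac{[jl]\ab{li}\ab{ji}}{\ab{jl}[li][ji]},
\end{equation}
where $j$ and $l$ are two of the other legs.

For four gluons in the ordering $(1234)$, the tree and one-loop amplitudes
become $s_{ij}^2/(su)$ and $k\,t^2/(su)$, up to a common phase. All trees are
thus multiples of one color vector. The coefficient is $s^2$ for equal incoming
helicities, and $t^2$ or $u^2$ for opposite ones. By photon decoupling, the
color sum of an interference with a tree reduces to a sum over the three
orderings, and the double traces drop out. The projection of the one-loop
amplitude on the tree color vector is then
$m=k(s^4+t^4+u^4)/\Omega=k\,\Omega/2$, with $\Omega=s^2+t^2+u^2$. Hence
\begin{equation}
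r=\frac{2m\,(s^2-t^2-u^2)}{s^4-t^4-u^4},\qquad
r'=\frac{-2t^2u^2}{s^4-t^4-u^4}.
\end{equation}
These simplify with $s^4-t^4-u^4=2tu\,(2s^2-tu)$.

For the color coefficients, let $c_s,c_t,c_u$ be the normalized color factors
of one-gluon exchange, with $c_s+c_t+c_u=0$. The tree vector is
$t\,c_s-s\,c_t$ and has squared norm $\Omega/2$. The operator $\T_t^2-3$
annihilates $c_t$. In the state $c_s$ we have $\T_s^2=3$, so symmetry and
$C=12$ give $\ab{\T_t^2}=9/2$. It follows that $\tau_t=3+3t^2/\Omega$.

For $\bar qqgg$ we use the basis $(T^{a_4}T^{a_3},T^{a_3}T^{a_4})$. Its Gram
matrix is proportional to
$\big(\begin{smallmatrix}8&-1\\-1&8\end{smallmatrix}\big)$. Up to a common
factor, the trees with gluon helicities $(-+)$ and $(+-)$ are $t\,v$ and
$-u\,v$, where $v=(1/t,1/u)$. The one-loop amplitudes with $(++)$ and $(--)$
have no double-trace term, and both equal
\begin{equation}
v'=\Big(\frac{5s}{3t}+k,\;-\frac{5s}{3u}-k\Big).
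\end{equation}
With $U_s$ and $V_s$ as defined in Table~\ref{tab}, we find
$\ab{v|v}=U_s/(tu)^2$ and $m=\ab{v|v'}/\ab{v|v}=(t-u)V_s/U_s$. In
$q\bar q\to gg$ both trees have $\lambda_1\lambda_2=-1$. Therefore
$r=2m(t-u)/(t^2+u^2)$ and $r'=-2tu/(t^2+u^2)$. Crossing $s\leftrightarrow t$
gives $qg\to qg$, where the two trees have opposite $\lambda_1\lambda_2$. In
that case $r=2m(s+u)/(s^2-u^2)=2V_t/U_t$.

The operator $\T_t^2-4/3$ annihilates the first basis vector. The second has
$\T_u^2=4/3$. It is an $s$-channel singlet with probability $1/8$ and an octet
otherwise, so $\ab{\T_s^2}=21/8$. With $C=26/3$ this gives
$\ab{\T_t^2-4/3}=27/8$ for the second vector, and $\tau_t=4/3+27t^2/U_s$ for
$v$. The other entries follow from $t\leftrightarrow u$, from the sum of the
three Casimirs, and from crossing.

For four quarks, one-gluon exchange has Casimir $3$ in its own channel. In the
other quark-antiquark channel it is an octet with probability $1/9$, which
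gives $1/3$. The third channel has $16/3-3-1/3=2$. In the interference of two
exchanges, each of the two Casimirs acts on one of its eigenvectors and gives
$3$, which leaves $-2/3$ for the third. This completes Table~\ref{tab}.

{\it Results for the NNLO cross sections.---}
Collecting the pieces, the polarized version of Eq.~(\ref{eq:fact}) becomes
\begin{align}\label{eq:two}
\Delta\sigma_2={}&\int d\Phi\;O\;\Delta F_1(x_1)\,\Delta F_2(x_2)\nonumber\\
&\times\Big\{J_3J_4\big[\Delta H(\mu_b)+2a_b^2d_2\,\kappa\,\Delta H^{(0)}\big]
\nonumber\\
&\qquad+a_b\,r\,\big(J_3^LJ_4+J_3J_4^L\big)\,\Delta H^{(0)}\nonumber\\
&\qquad+r'J_3^LJ_4^L\,\Delta H^{(0)}\Big\},
\end{align}
with $J_q^L=0$. For hadron production one replaces
$d\Phi\to2\,d\Phi\,dz$ and
$(J_3,J_3^L)\to(\widetilde D_3(z),\widetilde D_3^L(z))$, and evaluates $O$ at
$p^h=z\,p_3$. The factor two appears because either outgoing parton can
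fragment. Apart from the explicit coefficient $r$, the loop amplitudes enter
only through their color-summed squares.

To obtain a fixed-order expression at a scale $\mu$, put
$\ell=L+\ln(\mu^2/p_T^2)$ and substitute
\begin{align}\label{eq:expand}
a_b&=a_s\big[1+a_s\beta_0\ell+a_s^2(\beta_0^2\ell^2+\beta_1\ell)\big],\nonumber\\
\Delta f(\mu_b)&=\Big[1-a_s\ell P_0-a_s^2\ell P_1\nonumber\\
&\qquad+\tfrac12a_s^2\ell^2(P_0\otimes P_0-\beta_0P_0)\Big]\otimes\Delta f(\mu).
\end{align}
The conventions are $da_s/d\ln\mu^2=-\beta_0a_s^2-\beta_1a_s^3$ and
$d\Delta f/d\ln\mu^2=(a_sP_0+a_s^2P_1)\otimes\Delta f$. The $D_j^h$ are treated
in the same way with the timelike kernels. Truncation at $a_s^4$ leaves a
polynomial,
\begin{equation}\label{eq:poly}
\Delta\sigma_2(L)=\sum_{p=0}^4\sigma_p\,L^p ,
\end{equation}
whose coefficients are Born-type integrals of known functions.

The singular part of $G$ is
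$G_2(\chi)=(2/\pi)\int_0^\infty dn\cos(n\chi)\,\Delta\sigma_2$. Its integral
from $0$ to $\chi$ follows from
\begin{align}
&\frac2\pi\int_0^\infty\frac{dn}{n}\,\sin(n\chi)\,e^{\eta L}
=\Gamma(1+2\eta)\,\frac{\sin\pi\eta}{\pi\eta}\,(b_0\chi)^{-2\eta}\nonumber\\
&\quad=\exp\Big(\eta\Lambda+\zeta_2\eta^2-\tfrac83\zeta_3\eta^3
+\tfrac72\zeta_4\eta^4+\dots\Big),
\end{align}
where $\Lambda=-\ln4\chi^2$. Expanding in $\eta$ gives
$\int_0^\chi G_2=\sum_p\sigma_pQ_p(\chi)$, with
\begin{gather}
Q_0=1,\qquad Q_1=\Lambda,\qquad Q_2=\Lambda^2+2\zeta_2,\nonumber\\
Q_3=\Lambda^3+6\zeta_2\Lambda-16\zeta_3,\nonumber\\
Q_4=\Lambda^4+12\zeta_2\Lambda^2-64\zeta_3\Lambda+114\zeta_4 .
\end{gather}
These satisfy $dQ_p/d\chi=-2p\,Q_{p-1}/\chi$.

The difference $G-G_2$ is power suppressed. It is therefore an integrable
function without a contact term, and is fixed by its values at $\chi>0$. Adding
and subtracting $G_2$ in Eq.~(\ref{eq:G}) gives our main result,
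\begin{align}\label{eq:master}
&\Delta\sigma^{\rm NNLO}[O]=\sum_{p=0}^4\sigma_p\,Q_p(\pi)\nonumber\\
&\quad+\int_0^\pi d\chi\,\Big[G^{\rm NLO}_3(\chi)
+\frac2\chi\sum_{p=1}^4p\,\sigma_p\,Q_{p-1}(\chi)\Big].
\end{align}
Here $G_3^{\rm NLO}$ is $G$ at $\chi>0$, computed from the three-parton cross
section (iv) at orders $\alpha_s^3$ and $\alpha_s^4$. The error of
Eq.~(\ref{eq:master}) is ${\cal O}(\alpha_s^5)$. No expansion in the distance
from threshold, in the jet radius or in $1/N_c$ has been made.

An equivalent form avoids the histogram in $\chi$. For integer $n\ge1$, define
the harmonics $h_n=\sum_jp_{Tj}e^{in\phi_j}/H_T$ of a jet event and the smooth
weight
\begin{align}
W_n&\equiv\sum_{i,j}w_{ij}\,(1-\cos n\chi_{ij})\nonumber\\
&=1-(-1)^n\Big[|h_n|^2-\frac{|h_{n+1}|^2+|h_{n-1}|^2}{2}\Big].
\end{align}
Since $(1-\cos n\chi)\cot(\chi/2)\le2n$, the argument for Eq.~(\ref{eq:bound})
gives $0\le W_n\le4n\,T$. So $\Delta\sigma[OW_n]$ is also a three-parton NLO
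cross section, and
\begin{equation}\label{eq:harm}
\Delta\sigma^{\rm NNLO}[O]=\lim_{n\to\infty}
\big\{\Delta\sigma_2(L)+\Delta\sigma_3^{\rm NLO}[OW_n]\big\}.
\end{equation}
Indeed, at finite $n$ the two sides differ by
$\int_0^\pi d\chi\cos(n\chi)(G-G_2)-\int_\pi^\infty d\chi\cos(n\chi)\,G_2$.
The first term tends to zero by the Riemann-Lebesgue lemma, and the second by
an integration by parts.

Three analytic checks can be made. First, Eq.~(\ref{eq:fact}) must not depend
on the scale at which it is evaluated. The logarithmic $\mu$ derivatives are
$-2\gamma_K\K+2\sum_i\gamma_i$ from the amplitudes,
$2\gamma_K\K+2C{\cal D}$ from $\exp(2{\cal D}\K)$, and
$-2\sum_i\gamma_i-2C{\cal D}$ from the four TMDs at $\zeta=\mu^2$. They sum to
zero. The absorptive part of $\mathbf\Gamma$ leaves only a commutator of the
tripole type.

Second, the soft terms at first order can be computed directly. A dipole emits
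a gluon with density $-\T_i\!\cdot\!\T_j\,(\alpha_s/\pi^2)\,dy\,d^2q/q^2$ over
a rapidity interval $\ln(|s_{ij}|/q^2)$. We fix the normal component at
$|q_y|=p_T\chi$ and use $\int dq_x\,q^{-2}\ln q^2=(\pi/|q_y|)\ln4q_y^2$.
Relative to the Born term, this gives $(4a_s/\chi)(C\Lambda-2\kappa_0)$, with
$\kappa_0=\kappa|_{L=0}$. On the other hand, Eq.~(\ref{eq:Gamma}) shows that
$\Delta H(\mu_b)$ contains the cusp terms $a_s(-CL^2+4\kappa_0L)$. Their
contribution to $G_2$ is the same expression.

Third, as $t\to0$ the helicity flip occurs in the gluon impact factor and
cannot depend on the other parton. Rows 1 and 2 of Table~\ref{tab}, which come
from different amplitudes, both give $r\to k$ in this limit.

Equations~(\ref{eq:master}) and (\ref{eq:harm}) can be used in a global fit
with the Mellin technique \cite{Mellin} employed in Ref.~\cite{BDSSV}. Every
term is bilinear in the helicity PDFs, so
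\begin{equation}
\Delta\sigma=\sum_{i,j}\int\frac{dN\,dM}{(2\pi i)^2}\,
\Delta f_i^N\,\Delta f_j^M\,\Delta\tilde\sigma_{ij}(N,M).
\end{equation}
The tables $\Delta\tilde\sigma_{ij}$ are computed once for each data bin, with
the two PDFs replaced by $x^{-N}$ and $x^{-M}$. The convolutions in
$\Delta F_i$ and in Eq.~(\ref{eq:expand}) then become matrix products. No
$K$-factor is required. This matters because $\Delta\sigma$ can change sign as
the PDFs are varied, and a ratio of cross sections is unstable near such a
zero.

{\it Conclusions.---}
We have derived an exact NNLO formula for inclusive jet, dijet and hadron
production in longitudinally polarized $pp$ collisions. It goes beyond the
threshold approximation of Ref.~\cite{BDSSV} and the NLO treatment of
Ref.~\cite{NNPDF}, and it accommodates the RHIC dijet measurements with their
experimental cuts. All two-loop information is contained in
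Eq.~(\ref{eq:two}). The rest is an NLO calculation. Like other $q_T$-type
subtractions, the derivation relies on leading-power factorization at the level
of rigor usual in perturbative QCD.

The numerical work remains to be done. The subtraction in
Eq.~(\ref{eq:master}) is local only in $\chi$, so the three-parton term must be
computed accurately at small $\chi$. The singular terms have been compared with
an NLO three-jet calculation for unpolarized beams \cite{Gao}, but we have not
made this comparison for polarized ones. A consistent treatment of hadrons also
calls for NNLO fragmentation functions. We therefore make no statement about
the size of the corrections or their effect on $\Delta g$. Evaluating
Eq.~(\ref{eq:master}) will show whether the perturbative stability found in
Ref.~\cite{BDSSV} persists with the exact corrections.

\end{document}
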